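\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\begin{trivlist}\item[\hskip\labelsep{\em\indent Proof.}]}{\ {\em QED}\end{trivlist}}
\newcommand{\N}{{\bf N}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\VQ}{V^{(\cQ)}}
\newcommand{\Iff}{\leftrightarrow}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Sub}{{\rm Sub}}

\title{\bf Definability principle and non-axiomatizability of quantum logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

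\begin{document}
\maketitle

\begin{abstract}
In 1936, Birkhoff and von Neumann proposed the closed subspaces of a Hilbert space as the propositions of a logic, on which Takeuti and Ozawa later founded quantum set theory. Here, the expressive power of this logic is determined, and the logic is shown to admit no complete calculus. A relation between closed subspaces of $\ell^2$ is proved to be definable by one propositional formula with auxiliary variables if and only if it is effectively analytic, invariant under unitary and antiunitary transformations, and closed under direct integrals. The propositional consequence relation of $\ell^2$ and its set of valid predicate sentences are both shown to be $\Pi^1_1$-complete, and its identities are shown to have no basis in finitely many variables. For the projection lattice of an arbitrary von Neumann algebra, propositional consequence is recursively axiomatizable exactly when the algebra is of type I with bounded degree, and predicate validity is recursively axiomatizable exactly when the degree is at most two. It is also shown that every invariant projection-valued function of observables with an effectively analytic graph is the truth value of a formula of quantum set theory. In particular, the sum of noncommuting bounded observables is a definable operation on Takeuti's real numbers, whichever of the three standard implications is chosen.
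\end{abstract}

\section{Introduction}

Birkhoff and von Neumann \cite{BN36} took the closed subspaces of a Hilbert space as the propositions about a quantum system, and Takeuti \cite{Ta81} built a universe of sets in which these propositions serve as truth values. Ozawa \cite{Oz07} carried the construction over to the projection lattice $\cQ$ of any von Neumann algebra $\cM$. He proved that the $\Delta_0$-theorems of ZFC hold in the resulting universe $\VQ$ to the extent that their arguments commute, and that its real numbers are the self-adjoint operators affiliated with $\cM$. Other lattices and other implications are treated in Refs.~\cite{Oz17,Oz21}.

Two questions lie behind this program. The first is how much of quantum mechanics can be said in purely logical terms. The transfer principle gives no information on totally noncommuting observables, and no $\Delta_0$-formula expresses even the sum of two of them. The second is whether the laws of the logic can be laid down in a calculus, as G\"odel's completeness theorem does for classical logic. This is one precise form of the question of Greechie and Gudder \cite{GG71}, whether a quantum logic is a logic, with which Ref.~\cite{Oz07} ends.

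The second question has a long history; see Refs.~\cite{DG02,HW21}. The orthomodular law does not suffice, and several infinite families of further identities are known \cite{Go81,MP10}. The first-order theory of the subspace lattice of $\C^k$ is decidable \cite{DHMW05}, and so is the equational theory of each finite factor \cite{He10}; for complexity bounds, see Ref.~\cite{HZ16}. Implications between equations are undecidable over all finite dimensions \cite{Li74}. The closest earlier result is due to Fritz \cite{Fr21}, who proved that they are undecidable in infinite dimension, and deduced that the classical first-order theory of Hilbert lattices is not recursively axiomatizable. His reduction starts from the word problem for groups, which is recursively enumerable (r.e.). It thus leaves room for a complete calculus for quantum logic itself, just as Church's theorem leaves room for G\"odel's. Recently, Aubone and Iovino \cite{AI26} studied refutations and definable sets of probabilities in a much richer, infinitary language with variables for vectors.

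In this paper, we answer both questions. Call a relation between projections on $\ell^2$ Diophantine if it states that a fixed propositional formula takes the value $1$ for some choice of auxiliary projections. Such a relation must be $\Sigma^1_1$, invariant under unitary and antiunitary transformations, and closed under direct integrals. Our Definability Principle states that these three conditions are also sufficient. It is a counterpart for quantum logic of the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma93} and of Higman's embedding theorem \cite{Hi61}.

We then turn to axiomatization, for every von Neumann algebra $\cM$. Let the degree of $\cM$ be the supremum of the sizes of its full matrix subalgebras. We show that propositional consequence in $\cQ$ is r.e.\ if and only if the degree is finite. It is $\Pi^1_1$-hard unless $\cM$ is finite of type I, so that for $\ell^2$, and for every factor of type II or III, all of true arithmetic reduces to the propositional consequences of a single formula. The valid sentences of predicate logic are r.e.\ if the degree is at most two and are $\Pi^1_1$-hard otherwise. Whenever the degree is at least three, the identities of $\cQ$ have no finite basis, and indeed no basis in finitely many variables.

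Finally, we apply the definability results to quantum set theory. Every invariant projection-valued function of observables with a $\Sigma^1_1$ graph is shown to be the truth value of a set-theoretical formula. This covers sums and Jordan products of bounded observables, expectation values, and the canonical commutation relations up to sign.

Several devices in the proofs are borrowed. The calculus of graphs is von Neumann's \cite{vN60}, and we obtain its frames from the square of Mermin and Peres \cite{Me90,Pe90}. Section \ref{se:law} uses Piron's geometric construction for Gleason's theorem \cite{Pi76} and an identity of Godowski's type \cite{Go81}. The use of the Archimedean property to refute a completeness theorem has a precedent in Scarpellini's work on \L ukasiewicz logic \cite{Sc62}.

Section \ref{se:QL} fixes notation and lists the tools from recursion theory. Section \ref{se:op} translates operator equations into propositional formulas. Section \ref{se:def} proves the Definability Principle. Section \ref{se:con} treats consequence, and Section \ref{se:law} treats predicate logic and identities. Section \ref{se:QST} gives the applications to quantum set theory. Section \ref{se:CR} discusses the choice of the implication and the limits of our results.

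\section{Quantum logic}\label{se:QL}

Hilbert spaces are complex, and a projection is identified with its range. As in Ref.~\cite{Oz07}, a {\em logic} is the lattice $\cQ=\cP(\cM)$ of projections in a nonzero von Neumann algebra $\cM$, and $\cQ(\cH)$ is the lattice of all projections on $\cH$. Since $P\wedge Q$ is the strong limit of $(PQ)^k$, lattice operations are preserved by unital normal $*$-homomorphisms and are computed pointwise in direct integrals.

A {\em propositional formula} is built from variables, $0$, and $1$ by $\wedge$, $\vee$, and $\neg$, where $\neg$ is interpreted by $\perp$. We put $P\to Q=P^\perp\vee(P\wedge Q)$ and $P\Iff Q=(P\to Q)\wedge(Q\to P)$. By \cite[Proposition 2.2]{Oz07},
\begin{equation}\label{eq:arrow}
P\to Q=\{\psi\mid P\psi\in Q\},\qquad P\Iff Q=\{\psi\mid P\psi=Q\psi\}.
\end{equation}
Thus, any finite set of ortholattice equations is equivalent to one equation $\gamma=1$.

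We say that $\cN$ {\em embeds} in $\cM$ iff there is an injective normal $*$-homomorphism $\cN\to\cM$, not necessarily unital. The {\em degree} of $\cM$ is the supremum of the $k$ such that $M_k(\C)$ embeds in $\cM$. We denote by $\cR$ the hyperfinite II$_1$ factor. For the structure theory used below, see Ref.~\cite{Tak79}.

\begin{Proposition}\label{th:type}
(i) If $\cM$ is not finite of type I, then $\cR$ embeds in $\cM$.

(ii) If $\cM$ has finite degree, then $\cM$ is a finite direct sum of algebras $M_k(\C)\otimes L^\infty(\Omega_k)$, and its degree is the largest $k$ that occurs.
\end{Proposition}
\begin{Proof}
In case (i), $\cM$ has a nonzero summand that is properly infinite or of type II$_1$. A properly infinite algebra contains a factor of type I$_\infty$, and hence $\cR$. In type II$_1$, repeated halving gives an increasing sequence of unital subalgebras $M_{2^k}(\C)$. The center-valued trace is scalar on their weak closure, which is therefore $\cR$. Assertion (ii) follows from (i) and the decomposition of finite type I algebras.
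\end{Proof}

The classes $\Sigma^1_1$ and $\Pi^1_1$ are the effective (lightface) ones \cite{Mo09}. A projection on $\ell^2=\ell^2(\N)$ is coded by its matrix. Products of bounded operators, and finite or countable meets of projections, are iterated limits of polynomials in the matrix entries. Their graphs are therefore arithmetical. We use the following standard facts.

(F1) Every r.e.\ subset of $\N^r$ is the projection, to the first $r$ coordinates, of the set of zeros in some $\N^d$ of a polynomial with integer coefficients \cite{Ma93}.

(F2) Every $\Sigma^1_1$ subset of $2^\N$ has the form $\{a\mid\exists f\in\N^\N\,\forall t\ (a|t,f|t)\in\cT\}$ with $\cT$ recursive, where $a|t$ is the initial segment of length $t$ \cite{Mo09}.

(F3) There is a uniformly recursive sequence of nonempty trees $\cT_m\subseteq\N^{<\omega}$ such that $\{m\mid\cT_m\mbox{ has no infinite branch}\}$ is $\Pi^1_1$-complete \cite{Mo09}.

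\section{Operator equations in quantum logic}\label{se:op}

An {\em operator polynomial} is a polynomial with rational coefficients in noncommuting unknowns $X_1,\ldots,X_r$ and their adjoints. A {\em system} is a finite set of conditions of the form $f=0$ or $\ker f=0$, where $f$ is an operator polynomial. A {\em solution} is a tuple of bounded operators satisfying the conditions, and it is {\em small} iff all of them have norm at most $3$. Note that ``$\Pi$ is the kernel projection of $X$'' is expressed by the system
\[
\Pi=\Pi^*=\Pi^2,\qquad X\Pi=0,\qquad\ker(X^*X+\Pi)=0.
\]

For a Hilbert space $\cK$, let $E_1,\ldots,E_4$ be the coordinate subspaces of $\cK^4$. For a bounded operator $X$ on $\cK$ and $a\ne b$, put
\[
\Gamma_{ab}(X)=\{x\in E_a\vee E_b\mid x_b=-Xx_a\}.
\]

\begin{Proposition}\label{th:frame}
Given $r$, one can compute propositional formulas $\phi$ and $\varepsilon_a$, and for each operator polynomial $f$ in $r$ unknowns formulas $\tau^f_{ab}$, with the following properties.

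(i) Let $R$ be a tuple in $\cP(\cM)$ with $\phi(R)=1$. Then $\cM$ can be spatially identified with $M_4(\C)\otimes\cN$ acting on some $\cK^4$, and there is $X\in\cN^r$ such that
\begin{equation}\label{eq:frame}
\varepsilon_a(R)=E_a,\qquad\tau^f_{ab}(R)=\Gamma_{ab}(f(X))\quad\mbox{for all }f,a,b.
\end{equation}

(ii) For any von Neumann algebra $\cN$ and $X\in\cN^r$ with $\|X_j\|\le3$, there is a tuple $R$ in $\cP(M_4(\C)\otimes\cN)$ satisfying $\phi(R)=1$ and (\ref{eq:frame}).
\end{Proposition}
\begin{Proof}
We represent a symmetry (self-adjoint unitary) $A$ by its eigenspace $[A=1]$. Negation represents $-A$. Commutation is expressed by the equation $P=(P\wedge Q)\vee(P\wedge Q^\perp)$, and the product of commuting symmetries is represented by $P\Iff Q$.

Call symmetries $(A,B,C,D)$ a {\em Pauli quadruple} iff $A,B$ commute with $C,D$, and $AB=-BA$, $CD=-DC$. Given the four commutation relations, the two anticommutation relations are equivalent to
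\[
[AC,BD]=0,\qquad[AD,BC]=0,\qquad(AC)(BD)=-(AD)(BC).
\]
Indeed, the third equation says $CD=-DC$, the first then says $AB=-BA$, and the second follows. Thus, being a Pauli quadruple is expressed by ortholattice equations.

A Pauli quadruple generates a unital copy of $M_4(\C)$. We can choose its matrix units so that $B={\rm diag}(1,-1,1,-1)$, $D={\rm diag}(1,1,-1,-1)$, and $A,C$ are the permutation matrices $(12)(34)$, $(13)(24)$. This gives $\cM=M_4(\C)\otimes\cN$. The Pauli quadruples $(A',B,C,D)$ in $\cM$ are exactly those with
\[
A'=\begin{pmatrix}0&u^*\\u&0\end{pmatrix}\oplus\begin{pmatrix}0&u^*\\u&0\end{pmatrix}
\]
for a unitary $u\in\cN$. Let $\phi=1$ say that $(A,B,C,D)$ and $(A_{jk},B,C,D)$ are Pauli quadruples for $1\le j\le r$ and $1\le k\le4$. With $u_{jk}$ the corresponding unitaries, put $X_j=\frac32\sum_ku_{jk}$. Every $X_j\in\cN$ of norm at most $3$ arises in this way, since the real and imaginary parts of a contraction each have the form $(u+u^*)/2$.

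It remains to find the formulas in (\ref{eq:frame}). The $E_a$ are meets of eigenspaces of $B$ and $D$, and
\begin{align*}
\Gamma_{12}(\pm1)&=[A=\mp1]\wedge[D=1],&\Gamma_{34}(1)&=[A=-1]\wedge[D=-1],\\
\Gamma_{12}(u_{jk})&=[A_{jk}=-1]\wedge[D=1],&\Gamma_{13}(1)&=[C=-1]\wedge[B=1].
\end{align*}
For distinct $a,b,c$, we have
\begin{align*}
\Gamma_{ac}(YX)&=(\Gamma_{ab}(X)\vee\Gamma_{bc}(Y))\wedge(E_a\vee E_c),\\
\Gamma_{12}(X+Y)&=\bigl([(\Gamma_{12}(X)\vee E_3)\wedge(\Gamma_{13}(Y)\vee E_2)]\vee\Gamma_{32}(1)\bigr)\wedge(E_1\vee E_2).
\end{align*}
All the algebraic sums here are closed. Within the three coordinates concerned, the first factor on the right is given by $x_c=-Y(x_b+Xx_a)$ in the first line and by $x_2+x_3=-(X+Y)x_1$ in the second. Also, $\Gamma_{ab}(X^{-1})=\Gamma_{ba}(X)$ for invertible $X$. These relations yield all the $\Gamma_{ab}(1)$, and then allow us to change the indices of any $\Gamma_{ab}(X)$. They yield the graphs of the $u_{jk}^*$ and of all rational scalars, and hence the graph of every $f(X)$.
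\end{Proof}

Put $\kappa_f=\tau^f_{12}\wedge\varepsilon_1$. Its value is $\ker f(X)$, placed in $E_1$. Thus, the conditions $f=0$ and $\ker f=0$ become $\kappa_f=\varepsilon_1$ and $\kappa_f=0$. For a system $\Sigma$, let $\gamma_\Sigma=1$ be the conjunction of $\phi=1$ with these translations of its conditions.

So far the operators act on a quarter of the space. The next proposition relates them to arbitrary projections on the whole space.

\begin{Proposition}\label{th:link}
Let $\Sigma$ be a system with $n$ distinguished unknowns $P'=(P'_1,\ldots,P'_n)$, and let $g$ be an operator polynomial. There are formulas $\gamma(p,q)$ and $\alpha(q)$ such that the following hold for $P\in\cQ(\ell^2)^n$.

(i) If $\gamma(P,R)=1$, then $P$ is unitarily equivalent to the distinguished part of a solution $X$ of $\Sigma$ with $\dim\ker g(X)=\dim\alpha(R)$.

(ii) If $P$ is unitarily equivalent to the distinguished part of a small solution $X$ of $\Sigma$, then there is $R$ with $\gamma(P,R)=1$ and $\dim\alpha(R)=\dim\ker g(X)$.
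\end{Proposition}
\begin{Proof}
We enlarge $\Sigma$ to a system $\Sigma'$. First, add unknowns $S_1,\ldots,S_4$ with $S_a^*S_b=\delta_{ab}$ and $\sum_aS_aS_a^*=1$. These say that $Ux=\sum_aS_ax_a$ is a unitary from $\cK^4$ onto $\cK$. The remaining additions are made separately for each $h\le n$. Add unknowns $G_{ba}$ for $1\le a,b\le4$, put $M_a=\sum_bS_bG_{ba}$, and require that $G_{aa}$ be a projection, that $G_{ba}G_{aa}=G_{ba}$, and that $1-P'_h$ be the kernel projection of $\sum_aM_aM_a^*$.

The subspace $F_a=\{x\in\cK^4\mid x_b=G_{ba}x_a\mbox{ for all }b\}$ is mapped by $U$ onto the range of $M_a$. Hence, the last requirement says that $U$ maps $\bigvee_aF_a$ onto $P'_h$. For any $c\ne a$, we have
\[
F_a=\bigl((\Gamma_{ac}(1-G_{aa})\wedge E_a)\vee E_a^\perp\bigr)\wedge\bigwedge_{b\ne a}\bigl(\Gamma_{ab}(-G_{ba})\vee(E_a\vee E_b)^\perp\bigr),
\]
so that $F_a$ is the value of a formula. Let $\gamma=1$ consist of $\gamma_{\Sigma'}=1$ and, for each $h$, the equation $p_h=\bigvee_aF_a$. Let $\alpha=\kappa_g$. Then (i) holds with $UPU^*=P'$.

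To prove (ii), let $X$ act on $\cK$, which is separable and infinite dimensional. Choose any unitary $U:\cK^4\to\cK$. We may assume $P=U^*P'U$. Fix $h$, and let $F_a$ be the spectral subspace of $P_hE_aP_h$ for $[1/9,1]$. Then $F_a\le P_h$. If $x\in P_h$ is orthogonal to all the $F_a$, then
\[
\|x\|^2=\sum_a\langle x,P_hE_aP_hx\rangle\le\tfrac49\|x\|^2.
\]
Thus, $P_h=\bigvee_aF_a$. For $x\in F_a$ we have $\|x\|\le3\|x_a\|$, so that $\{x_a\mid x\in F_a\}$ is closed. Let $G_{ba}$ send $x_a$ to $x_b$ on this subspace and vanish on its orthogonal complement. This extends $X$ to a small solution of $\Sigma'$, and Proposition \ref{th:frame} (ii) applies.
\end{Proof}

\section{Definability Principle in quantum logic}\label{se:def}

Let $\cS\subseteq\cQ(\ell^2)^n$. We say that $\cS$ is {\em Diophantine} iff there is a propositional formula $\gamma(p_1,\ldots,p_n,q_1,\ldots,q_m)$ such that
\[
\cS=\{P\mid\gamma(P,R)=1\mbox{ for some }R\in\cQ(\ell^2)^m\}.
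\]
It is {\em invariant} iff $W\cS W^{-1}=\cS$ for every unitary or antiunitary $W$. It is {\em closed under direct integrals} iff, for every Borel map $\omega\mapsto P(\omega)\in\cS$ on a standard probability space $(\Omega,\mu)$, every tuple in $\cQ(\ell^2)^n$ unitarily equivalent to $\int^\oplus P(\omega)\,d\mu$ belongs to $\cS$.

We first describe $\Sigma^1_1$ sets by numerical equations. For $1\le h\le n$, put
\[
c_h(k,l)=2\bigl(n((k+l)^2+k)+h\bigr).
\]
The map $(h,k,l)\mapsto c_h(k,l)$ is injective and takes only even values.

\begin{Proposition}\label{th:normal}
Let $\cS\subseteq\cQ(\ell^2)^n$ be $\Sigma^1_1$ and invariant. There are rational polynomials $g_1,\ldots,g_s$ in $r$ commuting variables and r.e.\ sets $J_0\subseteq\N$ and $J_1,\ldots,J_s\subseteq\N^r$ such that the conditions
\begin{equation}\label{eq:num}
y_i\ne0\quad(i\in J_0),\qquad g_\nu(y_{i_1},\ldots,y_{i_r})=0\quad((i_1,\ldots,i_r)\in J_\nu,\ 1\le\nu\le s)
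\end{equation}
on $y\in\C^\N$ have the following properties.

(i) For every bounded solution $y$, the matrices $(y_{c_h(k,l)})_{k,l}$ form an element of $\cS$.

(ii) Every element of $\cS$ arises in this way from a solution with all $|y_i|\le2$.
\end{Proposition}
\begin{Proof}
Let $\lambda=(h,k,l,\epsilon)$ with $\epsilon\in\{0,1\}$, and let $\langle\lambda,t\rangle$ be a recursive one-to-one coding by natural numbers. For $a\in2^\N$, put $x_\lambda(a)=-1+\sum_{t\ge0}2^{-t}a_{\langle\lambda,t\rangle}$. Let $\pi(a)$ be the tuple of matrices with entries $x_{hkl0}(a)+ix_{hkl1}(a)$. The map $\pi$ is computable and its range includes $\cQ(\ell^2)^n$.

Apply (F2) to $\pi^{-1}(\cS)$, and code $f\in\N^\N$ by $b=0^{f(0)}10^{f(1)}1\cdots$. We obtain a recursive set ${\cal F}$ of pairs of binary words of equal length with the following property: $\pi(a)\in\cS$ if and only if there is $b\in2^\N$ with infinitely many ones such that $(a|t,b|t)\notin{\cal F}$ for all $t$.

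Assign distinct odd indices, recursively, to unknowns named $\iota,a_t,b_t,w_t,z_{\lambda,t}$, and $I_{u,v}$, where $u,v$ are binary words of equal length. Write $x^{[1]}=x$ and $x^{[0]}=1-x$, and impose
\begin{gather*}
\iota^2=-1,\qquad a_t^2=a_t,\qquad b_t^2=b_t,\\
I_{\emptyset,\emptyset}=1,\qquad I_{u\epsilon,v\epsilon'}=I_{u,v}\,a_{|u|}^{[\epsilon]}\,b_{|u|}^{[\epsilon']},\qquad I_{u,v}=0\quad((u,v)\in{\cal F}),\\
w_t=b_t+\tfrac12w_{t+1},\qquad w_t\ne0,\qquad z_{\lambda,t}=a_{\langle\lambda,t\rangle}+\tfrac12z_{\lambda,t+1},\\
y_{c_h(k,l)}=(z_{hkl0,0}-1)+\iota\,(z_{hkl1,0}-1).
\end{gather*}
Only finitely many polynomials occur, so that these conditions have the form (\ref{eq:num}).

In a bounded solution, $a$ and $b$ are binary, and $I_{u,v}$ is $1$ or $0$ according as $(u,v)$ is an initial segment of $(a,b)$ or not. Boundedness gives $w_t=\sum_j2^{-j}b_{t+j}$, so that $b$ has infinitely many ones. Hence, $\pi(a)\in\cS$. Likewise, $z_{\lambda,0}-1=x_\lambda(a)$. The matrices in (i) are thus $\pi(a)$ or their entrywise conjugates, according as $\iota=i$ or $-i$, and both belong to $\cS$ by invariance. For (ii), choose suitable $a,b$, take $\iota=i$, give the other named unknowns the values just described, and set the unused ones to zero.
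\end{Proof}

The next step compresses these infinitely many conditions into finitely many operator equations. For an integer polynomial $f$ in $d$ commuting variables, define the polynomial
\[
\tilde f(t_1,\ldots,t_d)=(t_1\cdots t_d)^{\deg f}f(t_1^{-1}-1,\ldots,t_d^{-1}-1).
\]
For $m\in\N^d$, it vanishes at $t_j=1/(m_j+1)$ if and only if $f(m)=0$.

\begin{Proposition}\label{th:key}
Let $\cS\subseteq\cQ(\ell^2)^n$ be $\Sigma^1_1$ and invariant. There are formulas $\gamma(p,q)$ and $\alpha(q)$ with the following properties.

(i) If $\gamma(P,R)=1$ in $\cQ(\ell^2)$, then $P$ is unitarily equivalent to a direct integral of elements of $\cS$.

(ii) $P\in\cS$ if and only if there is $R$ with $\gamma(P,R)=1$ and $\dim\alpha(R)=1$.
\end{Proposition}
\begin{Proof}
Take the data of Proposition \ref{th:normal}. By (F1), there are $d\ge\max(r,4)$ and integer polynomials $f_0,\ldots,f_s$ in $x_1,\ldots,x_d$ whose zero sets in $\N^d$ project onto $J_0,\ldots,J_s$. We build a system $\Sigma$ in six steps, and after each step we describe an arbitrary solution on a nonzero separable space $\cK$. The indices $j,k$ of operators run from $1$ to $d$.

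{\em Step 1.} Require that $V_j^*V_j=1$ and that $V_j$ commute with $V_k$ and $V_k^*$ for $k\ne j$. With $e_j=1-V_jV_j^*$, require
\[
D_j=e_j+\tfrac12V_jD_jV_j^*,\qquad\ker D_j=0.
\]
Iteration gives $D_j=\sum_t2^{-t}V_j^te_jV_j^{*t}$. The projections $V_j^te_jV_j^{*t}$ are mutually orthogonal, and their sum is $1$ since $D_j$ is injective. For different $j$ they commute. Hence, we may identify $\cK$ with $\ell^2(\N^d)\otimes\cK_0$, where $\cK_0=e_1\cdots e_d\cK\ne0$, in such a way that $V_j$ shifts the coordinate $m_j$ of $m\in\N^d$. Then $D_j$ is multiplication by $2^{-m_j}$.

{\em Step 2.} Require $T_je_j=e_j$ and $T_jV_j(1+T_j)=V_jT_j$. If $T_j\xi=\xi/(t+1)$, then $T_jV_j\xi=V_j\xi/(t+2)$. Thus, $T_j$ is multiplication by $1/(m_j+1)$. For each of the finitely many polynomials $f$ used below, add an unknown $\Pi_f$ and require it to be the kernel projection of $\tilde f(T_1,\ldots,T_d)$. It is the projection onto the coordinates $m$ with $f(m)=0$.

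{\em Step 3.} Require that $Y_j$ commute with $D_j$, and with $V_k$ and $V_k^*$ for $k\ne j$. Since the shift is irreducible, $Y_j$ is block diagonal, with blocks depending only on $m_j$. Require $\Pi_{x_1-x_j}(Y_1-Y_j)=0$ for $j\ge2$. Then there is a single bounded sequence of operators $y_i$ on $\cK_0$ such that the block of $Y_j$ at $m$ is $y_{m_j}$. Require that $Y_1$ commute with $Y_2$ and $Y_2^*$. Then the $y_i$ are commuting normal operators. By the spectral theorem, we may assume that $\cK_0=L^2(\Omega,\mu)$ for a standard probability space, and that the $y_i$ are multiplications by uniformly bounded Borel functions.

{\em Step 4.} Require
\[
\ker(\Pi_{f_0}Y_1+1-\Pi_{f_0})=0,\qquad\Pi_{f_\nu}\,g_\nu(Y_1,\ldots,Y_r)=0\quad(1\le\nu\le s).
\]
Read block by block, these say that $y(\omega)$ satisfies (\ref{eq:num}) for almost every $\omega$. After removing a null set, the matrices $P_h(\omega)=(y_{c_h(k,l)}(\omega))_{k,l}$ therefore define a Borel map from $\Omega$ to $\cS$.

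{\em Step 5.} For $h\le n$, require that $A_h$ commute with $V_k$ and $V_k^*$ for $k\ge2$. Then $A_h$ acts only on the first coordinate and on $\cK_0$, by a matrix $(A_{h,kl})_{k,l\in\N}$ of operators on $\cK_0$. Require
\[
(1-\tfrac12V_1)B(1-\tfrac12V_1^*)=e_1.
\]
Then $B=\sum_{k,l}2^{-k-l}V_1^ke_1V_1^{*l}$, which acts on the first coordinate by the scalar matrix $(2^{-k-l})$. Now require
\[
\Pi_{x_4-c_h(x_2,x_3)}\,\Pi_{x_1-x_2}\,(D_1A_hD_1-Y_4B)\,\Pi_{x_1-x_3}=0.
\]
The only blocks of the left-hand side that can be nonzero lead from $(l,k,l,c_h(k,l),m_5,\ldots)$ to $(k,k,l,c_h(k,l),m_5,\ldots)$. Such a block equals $2^{-k-l}(A_{h,kl}-y_{c_h(k,l)})$. Thus, the equation says that $A_{h,kl}=y_{c_h(k,l)}$ for all $k,l\in\N$.

{\em Step 6.} Require $W^*W=1$, $WW^*=e_2\cdots e_d$, and $P'_h=W^*A_hW$. The range of $W$ is $\ell^2\otimes\cK_0$, on which $A_h$ acts as $\int^\oplus P_h(\omega)\,d\mu$. Hence, $P'$ is unitarily equivalent to $\int^\oplus P(\omega)\,d\mu$.

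Apply Proposition \ref{th:link} to $\Sigma$ and $g=1-e_1\cdots e_d$, whose kernel is $\cK_0$. This proves (i). If also $\dim\alpha(R)=1$, then $\cK_0=\C$ and the integral has a single fiber, so that $P\in\cS$.

Conversely, let $P\in\cS$. Take $\cK_0=\C$ and the scalars $y_i$ of Proposition \ref{th:normal} (ii). Let $A_h$ be $P_h$ acting on the first coordinate, let $W$ be any isometry with the required range, and define the other operators as described above. Since $\|B\|=4/3$, $\|Y_j\|\le2$, and the rest are contractions, this is a small solution of $\Sigma$. Its distinguished part is unitarily equivalent to $P$, and Proposition \ref{th:link} (ii) completes the proof.
\end{Proof}

\begin{Theorem}[Definability Principle]\label{th:main}
A subset of $\cQ(\ell^2)^n$ is Diophantine if and only if it is $\Sigma^1_1$, invariant, and closed under direct integrals.
\end{Theorem}
\begin{Proof}
If $\cS$ satisfies the three conditions, the formula $\gamma$ of Proposition \ref{th:key} defines it. Conversely, let $\cS$ be defined by $\gamma$. The relation $\gamma(P,R)=1$ is arithmetical, so that $\cS$ is $\Sigma^1_1$. Conjugation by a unitary or antiunitary is an automorphism of $\cQ(\ell^2)$, so that $\cS$ is invariant. Let $\omega\mapsto P(\omega)\in\cS$ be Borel. The set $\{(\omega,R)\mid\gamma(P(\omega),R)=1\}$ is Borel with nonempty sections. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke95}, it has a $\mu$-measurable selection $R(\omega)$. Then $\gamma(\int^\oplus P,\int^\oplus R)=1$, and hence $\cS$ is closed under direct integrals.
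\end{Proof}

For example, take any arithmetical set of polynomial relations with rational coefficients. The tuples of projections satisfying all of them form a Diophantine set.

\section{Consequence in quantum logic}\label{se:con}

Let $\cQ=\cP(\cM)$. For propositional formulas $\gamma,\delta$, we write $\gamma\models_\cQ\delta$ iff every assignment in $\cQ$ with $\gamma=1$ has $\delta=1$. These statements are, up to effective translation, the quasi-identities of $\cQ$. If a calculus with an r.e.\ set of axioms and finitary rules is sound and complete for $\models_\cQ$, then $\models_\cQ$ is r.e.

\begin{Proposition}\label{th:rel}
From a system $\Sigma$ one can compute a formula $\Sigma^\circ$, and from an operator polynomial $g$ in its unknowns a formula $g^\circ$, with the following properties for every $\cM$.

(i) If $\Sigma^\circ\not\models_\cQ g^\circ$, then $\Sigma$ has a solution $X$ with $\ker g(X)\ne0$ in a von Neumann algebra isomorphic to a corner of $\cM$.

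(ii) If $\Sigma$ has a small solution $X$ in $\cN$ with $\ker g(X)\ne0$, and $M_4(\C)\otimes\cN$ embeds in $\cM$, then $\Sigma^\circ\not\models_\cQ g^\circ$.
\end{Proposition}
\begin{Proof}
Let $z$ be a new variable. Obtain $\delta^z$ from a formula $\delta$ by replacing each variable $q$ by $q\wedge z$, the constant $1$ by $z$, and each negation $\neg(\cdot)$ by $z\wedge\neg(\cdot)$. If $z$ has the value $Z$, then $\delta^z$ evaluates $\delta$ in $\cP(Z\cM Z)$. Put $\Sigma^\circ=(z\to\gamma_\Sigma^z)$ and $g^\circ=\neg(\kappa_g^z)$. Then $\Sigma^\circ\not\models_\cQ g^\circ$ if and only if some corner has an assignment with $\gamma_\Sigma=1$ and $\kappa_g\ne0$. Both assertions follow from Proposition \ref{th:frame}.
\end{Proof}

The shifts of Section \ref{se:def} do not exist in a finite algebra. The following system replaces each of them by two partial isometries, and it uses irrationality as its condition of nonvanishing.

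\begin{Proposition}\label{th:tree}
There are a system $\Sigma$ and a recursive sequence of operator polynomials $g_m$ such that the following are equivalent for the trees of (F3).

(i) $\cT_m$ has an infinite branch.

(ii) $\Sigma$ has a small solution in $\cR$ with $\ker g_m\ne0$.

(iii) $\Sigma$ has a solution on some Hilbert space with $\ker g_m\ne0$.
\end{Proposition}
\begin{Proof}
For a nonempty sequence $s=(s_1,\ldots,s_k)$, let $I_s\subseteq(0,1)$ be the open interval whose irrational points are those with continued fraction beginning $[0;s_1+1,\ldots,s_k+1]$. Its endpoints are positive rationals. Condition (i) holds if and only if some irrational $\theta\in[0,1]$ lies in no $I_s$ with $s\notin\cT_m$.

Put $\rho(k,l)=(k+1)/(l+1)$. By (F1), there is a polynomial $f(m,n_1,\ldots,n_d)$ whose zero set projects onto the set of $(m,n_1,\ldots,n_4)$ such that $\rho(n_1,n_2)$ and $\rho(n_3,n_4)$ are the two endpoints of some $I_s$ with $s\notin\cT_m$. Let $\Sigma$ consist of the following conditions, where $1\le j\le d$.

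(a) $A,T_0,\ldots,T_d$ are self-adjoint and commute, and $U_j,U'_j$ commute with $A$ and with $T_k$ for $k\ne j$.

(b) $T_jU(1+T_j)=UT_j$ for $U=U_j,U'_j$, and $U_j^*U_j+U_j'^*U'_j=1$.

(c) $A(1-A)=X^*X$, $\ker A=0$, and $\ker(AT_1-T_2)=0$.

(d) $\Pi$ is the kernel projection of $\tilde f(T_0,\ldots,T_d)$, and
\[
\Pi(AT_1-T_2)(AT_3-T_4)=Y^*Y.
\]
Put $g_m=((m+1)T_0-1)^2+\sum_{j=1}^d(T_j-1)^2$.

Suppose (i), and choose $\theta$ as above. Take mutually orthogonal projections $F_0,F_1,\ldots$ in $\cR$, where $F_k$ has trace $2^{-k-1}$, and put $T=\sum_kF_k/(k+1)$. Split each $F_k$ into two halves, both equivalent to $F_{k+1}$. Let $U$ be a partial isometry mapping the first half of each $F_k$ onto $F_{k+1}$ and vanishing on the second halves, and define $U'$ with the halves exchanged. Then $T,U,U'$ satisfy (b). Let $T_j,U_j,U'_j$ be their copies in the $j$th factor of $\cR^{\otimes d}\cong\cR$, and put $A=\theta$ and $T_0=1/(m+1)$.

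On $F_{n_1}\otimes\cdots\otimes F_{n_d}$, the operator $AT_1-T_2$ is the nonzero scalar $(\theta-\rho(n_1,n_2))/(n_1+1)$, and similarly for $AT_3-T_4$. If $f(m,n)=0$, these two scalars have the same sign by the choice of $\theta$. Taking square roots for $X$ and $Y$, we obtain a solution consisting of contractions. Since $g_m$ vanishes on $F_0^{\otimes d}$, (ii) follows. Clearly, (ii) implies (iii).

Suppose (iii). For $n\in\N^d$, let $\cK_n$ be the joint eigenspace on which $T_0=1/(m+1)$ and $T_j=1/(n_j+1)$. It reduces $A$. Choose a unit vector $\psi\in\ker g_m=\cK_{(0,\ldots,0)}$, and put $\mu(\Delta)=\|E^A(\Delta)\psi\|^2$, where $E^A$ is the spectral measure of $A$.

By (a) and (b), $U_j$ and $U'_j$ commute with $E^A(\Delta)$ and map $\cK_n$ into $\cK_{n'}$, where $n'$ is obtained by increasing $n_j$ by one. Moreover,
\[
\|E^A(\Delta)\xi\|^2=\|E^A(\Delta)U_j\xi\|^2+\|E^A(\Delta)U'_j\xi\|^2.
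\]
Thus, if $E^A(\Delta)$ vanishes on $\cK_{n'}$, it vanishes on $\cK_n$. By descent, $\mu(\Delta)=0$ whenever $E^A(\Delta)$ vanishes on at least one $\cK_n$.

By (c), $\mu$ is concentrated on $(0,1]$, and $E^A(\{\rho(n_1,n_2)\})$ vanishes on $\cK_n$. Hence, every rational has measure zero. Let $s\notin\cT_m$, and choose $n$ with $f(m,n)=0$ that gives the endpoints of $I_s$. By (d), $(A-\rho(n_1,n_2))(A-\rho(n_3,n_4))\ge0$ on $\cK_n$. Hence, $E^A(I_s)$ vanishes on $\cK_n$, and $\mu(I_s)=0$. These countably many null sets cannot cover $[0,1]$, and (i) follows.
\end{Proof}

\begin{Theorem}\label{th:con}
Let $\cQ=\cP(\cM)$.

(i) If $\cM$ has finite degree, then $\models_\cQ$ is decidable.

(ii) If $\cM$ has infinite degree, then $\models_\cQ$ is not r.e.

(iii) There is a single formula $\gamma$ such that $\{\delta\mid\gamma\models_\cQ\delta\}$ is $\Pi^1_1$-hard whenever $\cM$ is not finite of type I. If $\cQ=\cQ(\cH)$ with $\cH$ infinite dimensional, this set and $\models_\cQ$ are $\Pi^1_1$-complete.
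\end{Theorem}
\begin{Proof}
To prove (i), decompose $\cM$ as in Proposition \ref{th:type} (ii). Formulas are evaluated pointwise. Thus, $\gamma\not\models_\cQ\delta$ if and only if $\gamma=1$ is solvable in $\cQ(\C^k)$ for every $k$ that occurs, and is solvable together with $\delta\ne1$ for at least one of them. The first-order theory of each $\cQ(\C^k)$ is decidable \cite{DHMW05}.

To prove (iii), take $\Sigma$ and $g_m$ from Proposition \ref{th:tree}, and let $\gamma=\Sigma^\circ$. Since $M_4(\C)\otimes\cR\cong\cR$ embeds in $\cM$, Proposition \ref{th:rel} shows that $\gamma\models_\cQ g_m^\circ$ if and only if $\cT_m$ has no infinite branch. This gives hardness. For $\cQ(\ell^2)$, the existence of a counterexample to an inference is $\Sigma^1_1$. Every infinite dimensional $\cH$ has the same consequence relation as $\ell^2$, since a counterexample can be amplified, or restricted to a separable infinite dimensional reducing subspace.

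For (ii), it remains to treat finite type I algebras of infinite degree, where the result is essentially known \cite{Li74,He10}. By Slobodskoi's theorem \cite{Sl81}, there is a finitely presented group $G$ for which the set of words trivial in every finite quotient is not recursive. The complement of this set is r.e., so that the set itself is not. For a word $w$, let $\Sigma_w$ say that certain unitaries satisfy the relations of $G$ and that $\Pi$ is the kernel projection of $w-1$. Then $\ker\Pi\ne0$ if and only if $w\ne1$.

If $w$ survives in a finite quotient, its regular representation and Proposition \ref{th:rel} (ii) give $\Sigma_w^\circ\not\models_\cQ\Pi^\circ$. Conversely, if this inference fails, then $w$ survives in a representation of $G$ in a corner of $\cM$. That corner is finite of type I and has a separating family of finite dimensional representations. Since finitely generated linear groups are residually finite (Mal'cev), $w$ survives in a finite quotient. Thus, $\models_\cQ$ is not r.e.
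\end{Proof}

\section{Predicate logic and identities}\label{se:law}

We now consider laws without premises. For projections $P,Y,B$, put
\[
Y^P=Y\vee(Y^\perp\wedge P^\perp),\qquad h(P,Y,B)=(Y^P\wedge B)^P\wedge(Y^P\wedge B^\perp)^P.
\]

\begin{Proposition}\label{th:half}
Let $\psi\in P$ be a unit vector.

(i) We have $Y^P\psi=Y\psi$ and $\|h(P,Y,B)\psi\|^2\le\frac12\|Y\psi\|^2$.

(ii) If $\cH=\C^3$, $P=\C\psi$, and $0<\|Y\psi\|<1$, then there is $B$ with $0<\|h(P,Y,B)\psi\|<1$.
\end{Proposition}
\begin{Proof}
The projection $Y^\perp\wedge P^\perp$ is orthogonal to $Y$ and annihilates $\psi$, so that $Y^P\psi=Y\psi$. The projections $B_1=Y^P\wedge B$ and $B_2=Y^P\wedge B^\perp$ are orthogonal and lie below $Y^P$. Hence, $\|B_1\psi\|^2+\|B_2\psi\|^2\le\|Y\psi\|^2$. Since $\|h\psi\|\le\|B_i^P\psi\|=\|B_i\psi\|$ for both $i$, assertion (i) follows.

For $P=\C\psi$ and any projection $X$, we have $(X^P)^\perp=\C(\psi-X\psi)$. Thus, in (ii), $Y^P$ is a plane containing $\xi=Y\psi$. Take $\eta\in Y^P$ with $\eta\perp\xi$ and $\|\eta\|=\|\xi\|$; then also $\eta\perp\psi$. For $B=\C(\xi+\eta)$, the vectors $B_i\psi$ are $(\xi\pm\eta)/2$. Hence, $h^\perp$ is spanned by $\psi-\xi/2$ and $\eta$. If $\psi\in h^\perp$, then $\xi\in\C\psi$, which forces $Y\psi=0$ or $Y\psi=\psi$. Thus, $h\psi\ne0$, and the upper bound follows from (i).
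\end{Proof}

Fix a first-order language without equality having countably many function and predicate symbols of each arity. A {\em $\cQ$-structure} consists of a nonempty set with ordinary functions and $\cQ$-valued predicates. As in quantum set theory, $\forall$ and $\exists$ are interpreted by infima and suprema. A sentence is {\em $\cQ$-valid} iff it has the value $1$ in every $\cQ$-structure.

\begin{Theorem}\label{th:pred}
Let $\cQ=\cP(\cM)$. The set of $\cQ$-valid sentences is r.e.\ if the degree of $\cM$ is at most two, and is $\Pi^1_1$-hard otherwise. It is $\Pi^1_1$-complete for $\cQ(\cH)$ with $\cH$ separable and $\dim\cH\ge3$.
\end{Theorem}
\begin{Proof}
Suppose first that the degree is at least three. Code $\N^{<\omega}$ bijectively by $\N$, with $0$ coding the empty sequence. Let $O(m,s)$ mean $s\notin\cT_m$, and let $C(s,k,t)$ mean that $t$ is $s$ followed by $k$. By writing out recursion equations, we obtain finitely many universal Horn clauses in $0$, the successor $'$, the predicates $O,C$, and auxiliary predicates. These clauses are true in $\N$, and every true numerical instance of $O$ or $C$ follows from them by instantiation, conjunction, and modus ponens.

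Let $P$ be a nullary predicate, and let $G,Y,B$ be new predicates. Let $\sigma_m$ be the conjunction of $P$, the Horn clauses, and the universal closures of
\begin{gather}
O(m,s)\to G(s),\label{eq:a1}\\
(C(s,k,t)\wedge G(t))\to\bigl(Y(s,k)\Iff h(P,Y(s,k'),B(s,k))\bigr),\label{eq:a2}\\
(P\wedge\neg Y(s,0))\to G(s),\label{eq:a3}
\end{gather}
where $m$ is a numeral. We claim that $\sigma_m\to G(0)$ is $\cQ$-valid if and only if $\cT_m$ has no infinite branch.

Suppose there is no infinite branch, and let $\psi$ be a unit vector in the value of $\sigma_m$. By (\ref{eq:arrow}), the sentences whose values contain $\psi$ are closed under modus ponens, as well as under instantiation and conjunction. We show $\psi\in G(s)$ for every numeral $s$ by well-founded induction. For $s\notin\cT_m$, use (\ref{eq:a1}). If the assertion holds for all immediate extensions of $s$, then (\ref{eq:a2}) and Proposition \ref{th:half} (i) give
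\[
\|Y(s,k)\psi\|^2\le\tfrac12\|Y(s,k+1)\psi\|^2\qquad(k\in\N).
\]
Hence, $\|Y(s,0)\psi\|^2\le2^{-k}$ for every $k$. Thus, $Y(s,0)\psi=0$, and (\ref{eq:a3}) gives $\psi\in G(s)$. This proves validity.

Suppose there is an infinite branch, and fix one. We define a $\cQ(\C^3)$-structure on $\N$. The Horn predicates have their standard two-valued meanings, and $P=\C\psi$ for a unit vector $\psi$. Put $G(s)=0$ if $s$ is on the branch and $G(s)=1$ otherwise. If $s$ is on the branch and its next entry is $k_0$, choose $Y(s,k_0)$ with $0<\|Y(s,k_0)\psi\|<1$. Proposition \ref{th:half} (ii) lets us choose $B(s,k)$ successively for $k=k_0-1,\ldots,0$ so that $Y(s,k)=h(P,Y(s,k+1),B(s,k))$ satisfies the same bounds. Set all other values of $Y$ and $B$ to $0$.

In every instance of (\ref{eq:a2}), the antecedent is $0$, or the two sides of $\Iff$ are equal, or both sides annihilate $\psi$. For $s$ on the branch, the antecedents of (\ref{eq:a1}) and (\ref{eq:a3}) are $0$. Thus, $\psi$ lies in the value of $\sigma_m$, whereas $G(0)=0$.

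To transport this structure to $\cQ$, take an embedding $j$ of $M_3(\C)$ in $\cM$. The map $(X,\epsilon)\mapsto j(X)+\epsilon(1-j(1))$ from $\cQ(\C^3)\times\{0,1\}$ to $\cQ$ preserves orthocomplements and all infima. Pairing our predicates with arbitrary two-valued ones gives a $\cQ$-structure in which $\sigma_m\to G(0)$ does not have the value $1$. The claim, and hence hardness, follows.

If $\cH$ is separable, each infimum or supremum in $\cQ(\cH)$ is attained on a countable subfamily. Hence, every structure has a countable substructure with the same truth values. The existence of a countable countermodel, together with the values of all subformulas in it, is a $\Sigma^1_1$ condition. This gives completeness.

In degree one, $\cQ$ is a complete Boolean algebra and the valid sentences are the classical ones. Suppose the degree is two. Given a sentence $\sigma$, form a classical two-sorted sentence $\Theta_\sigma$ as follows. The first sort is the domain. The second is required to be an ortholattice in which $p\le q$ implies $p=0$, $p=q$, or $q=1$. For each subformula $\varphi$ of $\sigma$, a function $v_\varphi$ into the second sort is required to obey the clauses defining truth values. It suffices to show that $\sigma$ is $\cQ$-valid if and only if $\Theta_\sigma$ classically implies $v_\sigma=1$.

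If the implication fails, it fails in a countable model. Its second sort is a countable ortholattice of height at most two and embeds in $\cQ(\C^2)$. The embedding preserves infima and suprema, since these reduce to finite ones. Transporting to $\cQ$ as above, we see that $\sigma$ is not valid.

Conversely, a $\cQ$-structure becomes a Boolean-valued structure over the central projections of $\cM$ if $p\le q$ is given as its value the largest central $Z$ with $Zp\le q$, and $p=q$ is treated likewise. The clauses for truth values have the Boolean value $1$; for example, $Zp\le q_x$ for all $x$ implies $Zp\le\bigwedge_xq_x$. So does the condition on the height, which holds pointwise in the decomposition of Proposition \ref{th:type} (ii). Thus, $\Theta_\sigma$ has the Boolean value $1$. If it implies $v_\sigma=1$, then the soundness of classical logic for Boolean-valued structures \cite{Bel85} shows that $\sigma$ is $\cQ$-valid.
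\end{Proof}

For identities we need two theorems of Pfister \cite[Chapter XI]{La05}. The {\em level} of a field is the least number of squares with sum $-1$, and it is infinite exactly for formally real fields. First, $\R$ has extension fields of arbitrarily large finite level. Second, an extension of $\R$ of transcendence degree at most $e$ is either formally real or of level at most $2^e$.

\begin{Theorem}\label{th:basis}
Let $\cQ=\cP(\cM)$, where $\cM$ has degree at least three. For every $k\ge1$, some modular ortholattice satisfies all identities of $\cQ$ in at most $k$ variables, but not all identities of $\cQ$. In particular, the identities of $\cQ(\cH)$ have no finite basis if $\dim\cH\ge3$, whether finite or infinite.
\end{Theorem}
\begin{Proof}
Let $K\supseteq\R$ have finite level $s>2^{2k}$, and let $F=K((\epsilon))$. Comparison of lowest-order terms shows that $F$ also has level $s$. The standard bilinear form on $F^3$ is therefore anisotropic, and the subspaces of $F^3$ form a modular ortholattice $\Sub(F^3)$.

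Any $k$ subspaces of $F^3$ are defined over a subfield $F_0$ generated over $\R$ by at most $2k$ elements. The level of $F_0$ is at least $s$, so that $F_0$ is formally real. Let $F_1$ be a real closure of $F_0$. An identity of $\cQ$ holds in $\cQ(\C^3)$, which is a quotient of a subortholattice of $\cQ$. It then holds in $\Sub(\R^3)$ by complexification, in $\Sub(F_1^3)$ by Tarski's theorem, and in the subortholattice $\Sub(F_0^3)$. Hence, every identity of $\cQ$ in $k$ variables holds in $\Sub(F^3)$.

Put $N=2s+2$. In the variables $p,y_0,b_1,\ldots,b_N$, define terms $y_i=y_{i-1}^p\wedge b_i$, and consider
\begin{equation}\label{eq:cycle}
p\wedge(y_N\Iff y_0)\le(y_1\Iff y_0).
\end{equation}
This holds in every logic. In fact, if $\psi\in p$, then $\|y_i\psi\|$ is nonincreasing in $i$ by Proposition \ref{th:half} (i). If also $y_N\psi=y_0\psi$, then $\|y_1\psi\|=\|y_0^p\psi\|$. Since $y_1\le y_0^p$, we obtain $y_1\psi=y_0\psi$.

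We refute (\ref{eq:cycle}) in $\Sub(F^3)$. Write $-1=a_1^2+\cdots+a_s^2$ in $K$, and put $t_j=\epsilon a_j$. Then
\[
\prod_{j=1}^s(1+t_j^2)^{-1}=1+\epsilon^2(1+O(\epsilon^2))=1+t_0^2
\]
for some nonzero $t_0\in F$, since a power series with constant term $1$ has a square root. Let $J(x,y)=(-y,x)$ on $F^2$. Starting from $v_0=(1,0)$, obtain $v_1,\ldots,v_N$ by applying in turn
\[
1+t_0J,\quad1-t_0J,\quad\ldots,\quad1+t_sJ,\quad1-t_sJ.
\]
The product of these matrices is $\prod_{j=0}^s(1+t_j^2)=1$. Thus, all $v_i\ne0$ and $v_N=v_0$, whereas $v_1\ne v_0$.

Assign $p=F(0,0,1)$, $y_0=F(v_0,1)$, and $b_i=F(v_i,1)$. For $y=F(v,1)$ with $v\ne0$, the plane $y^p$ is spanned by $(v,1)$ and $(Jv,0)$. By induction, $y_i=b_i$ for $i\ge1$, and so $y_N=y_0$. The left-hand side of (\ref{eq:cycle}) is therefore $p$. The right-hand side is $y_1^\perp\wedge y_0^\perp$, which does not contain $p$.
\end{Proof}

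\section{Applications to quantum set theory and quantum mechanics}\label{se:QST}

In this section, $\cQ=\cQ(\ell^2)$. We recall what we need from Ref.~\cite[Sections 3, 5, and 6]{Oz07}. The elements of $\VQ$ are, recursively, the $\cQ$-valued functions on subsets of $\VQ$. Each statement $\varphi$ of set theory has a truth value $\val{\varphi}\in\cQ$, and unbounded quantifiers are interpreted by infima and suprema over $\VQ$. Each ordinary set $a$ has a {\em standard} copy $\check a$. A $\Delta_0$-formula with standard arguments takes its classical truth value, and $\val{(\forall x\in\check a)\varphi(x)}=\bigwedge_{b\in a}\val{\varphi(\check b)}$. If $u$ has the domain $\{\check r\mid r\in\Q\}$, then $\val{\check r\in u}=u(\check r)$.

The real numbers in $\VQ$ correspond to the {\em observables}, that is, the possibly unbounded self-adjoint operators $A$. The real number $\tilde A$ is given by $\tilde A(\check r)=E^A(r)$, the spectral projection for $(-\infty,r]$, and
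\begin{equation}\label{eq:equal}
\val{\tilde A=\tilde B}=\bigwedge_{r\in\Q}(E^A(r)\Iff E^B(r)).
\end{equation}

No $\Delta_0$-formula with standard constants defines the operator sum. To see this, let $A=\sigma_x\otimes1$ and $B=\sigma_z\otimes1$ on $\C^2\otimes\ell^2\cong\ell^2$, and let $C$ be either $A+B$ or $\sqrt2\,\sigma_y\otimes1$. In both cases the spectral projections generate an ortholattice with eight elements, and there is an isomorphism matching the three spectral families. The value of a $\Delta_0$-formula is computed within that ortholattice, so that it is $1$ in both cases or in neither.

With unbounded quantifiers, the situation is very different. Fix a recursive enumeration $r_0,r_1,\ldots$ of $\Q$ without repetition, and put $\Lambda=\{(r_k,r_{k+1})\mid k\in\N\}$. We code an observable $A$ by the sequence of projections $E^A(r_k)$. This gives a meaning to $\Sigma^1_1$ relations between observables and projections. Invariance is defined as before.

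\begin{Theorem}[Definability Principle for Observables]\label{th:obs}
Let $F$ be a partial function from $n$-tuples of observables to $\cQ$ whose graph is $\Sigma^1_1$ and invariant. There is a formula $\varphi(x_1,\ldots,x_n)$ of set theory, with no constants other than $\check\Q$, $\check\Lambda$, and $\check r_0$, such that
\[
\val{\varphi(\tilde A_1,\ldots,\tilde A_n)}=F(A_1,\ldots,A_n)
\]
on the domain of $F$, and the truth value is $0$ for all other tuples of observables.
\end{Theorem}
\begin{Proof}
Each $u\in\VQ$ determines a sequence of projections $u_k=\val{\check r_k\in u}$, and every sequence arises. Thus, unbounded quantifiers let us take infima and suprema over all sequences of projections and, by using only $u_0$, over all projections. For a propositional formula $\gamma$, the statement
\[
(\forall s\in\check\Q)(\forall t\in\check\Q)\bigl((s,t)\in\check\Lambda\to\gamma(s\in u,\,t\in u)\bigr)
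\]
has the value $\bigwedge_k\gamma(u_k,u_{k+1})$, and similarly for several sequences. We use these constructions freely.

Put $\Box p=\forall q\,(q\to p)$, where $q$ ranges over projections. If a nonzero $\psi$ lies in $\Box P$, then $Q\psi\in P$ for every $Q$ by (\ref{eq:arrow}), and these vectors span $\ell^2$. Hence, $\Box P=1$ if $P=1$, and $\Box P=0$ otherwise. It follows that
\[
{\rm At}(p)=\neg\Box\neg p\wedge\forall q\,\bigl(\Box\neg(p\wedge q)\vee\Box(p\to q)\bigr)
\]
has the value $1$ at projections of rank one and the value $0$ elsewhere.

For $R\in\cQ^4$, let $c(R)$ be the real part of $(2R_1-1)\cdots(2R_4-1)$. Every unitary on $\ell^2$ is a product of four symmetries \cite{HK58}, so that $c$ maps $\cQ^4$ onto the self-adjoint contractions. The relation $2c(R)=P+c(R')$ is arithmetical, invariant, and closed under direct integrals. By Theorem \ref{th:main}, it is defined by a formula $\gamma_0(P,R,R',X)$ with auxiliary variables $X$.

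Let $\lambda(x,R)$ state that there are sequences $R^{(k)}$ and $X^{(k)}$ such that
\[
\Box\Bigl(\bigwedge_{a=1}^4(R_a\Iff R^{(0)}_a)\wedge\bigwedge_k\gamma_0(x_k,R^{(k)},R^{(k+1)},X^{(k)})\Bigr).
\]
This formula is two-valued. For $x=\tilde A$, it requires $2c(R^{(k)})=E^A(r_k)+c(R^{(k+1)})$ for every $k$. This recursion has a unique bounded solution, which consists of positive contractions. Hence, $\lambda(\tilde A,R)$ has the value $1$ if and only if
\[
c(R)=\sum_k2^{-k-1}E^A(r_k)=g(A),\qquad\mbox{where }g(t)=\sum_{r_k\ge t}2^{-k-1}.
\]
Since $g$ is strictly decreasing, $g(A)$ determines $A$.

Let $\cS\subseteq\cQ^{4n+1}$ be the set of $(R^1,\ldots,R^n,P)$ for which there are observables $A_i$ with $c(R^i)=g(A_i)$ and $P=F(A_1,\ldots,A_n)$. This set is $\Sigma^1_1$ and invariant. Take $\gamma$ and $\alpha$ for $\cS$ from Proposition \ref{th:key}, and let $\varphi(x_1,\ldots,x_n)$ be
\[
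\exists R^1\cdots\exists R^n\,\exists p\,\exists X\Bigl(\bigwedge_{i=1}^n\lambda(x_i,R^i)\wedge\Box\gamma(R^1,\ldots,R^n,p,X)\wedge{\rm At}(\alpha(X))\wedge p\Bigr).
\]
Every conjunct except the last is two-valued. By Proposition \ref{th:key} (ii), at $x_i=\tilde A_i$ they can all be given the value $1$ exactly when $F(A_1,\ldots,A_n)$ is defined and equals $p$. The supremum is therefore as asserted.
\end{Proof}

\begin{Corollary}\label{th:sum}
(i) There is a formula ${\rm Sum}(x,y,z)$ of set theory, with the constants above, such that
\[
\val{{\rm Sum}(\tilde A,\tilde B,\tilde C)}=\val{\widetilde{A+B}=\tilde C}
\]
for all bounded observables $A,B$, commuting or not, and all observables $C$.

(ii) The same holds with $(AB+BA)/2$ in place of $A+B$, and with the scalar ${\rm Tr}(AB)$ when $A$ is a density operator.

(iii) There is a formula whose value at $(\tilde A,\tilde B)$ is $1$ if $(A,B)$ or $(A,-B)$ satisfies the Weyl relations $e^{isA}e^{itB}=e^{-ist}e^{itB}e^{isA}$, and is $0$ otherwise.
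\end{Corollary}
\begin{Proof}
Boundedness of $A$ is an arithmetical condition on its code, and the matrix entries of a bounded $A$, or of $e^{isA}$ with $s$ rational, are limits of Riemann--Stieltjes sums. The Weyl relations need only be checked for rational $s,t$. Together with (\ref{eq:equal}), this shows that the graphs in question are $\Sigma^1_1$. They are invariant; in (iii), an antiunitary exchanges the two alternatives.
\end{Proof}

The invariance assumption cannot be dropped. Conjugation by a unitary or antiunitary induces an automorphism of $\VQ$ that fixes all standard sets, so that every formula with standard constants has an invariant truth function. For example, the operation $i(AB-BA)$ is not definable, because an antiunitary reverses its sign.

\section{Concluding Remarks}\label{se:CR}

Ref.~\cite{Oz07} asks how quantum set theory depends on the choice among the three polynomial implications satisfying Hardegree's conditions. Individual formulas can change their values with this choice; the order between observables is an example \cite{Oz17b}. Theorem \ref{th:obs}, however, holds for all three with the same formula, provided that its arrows are written out as $\neg p\vee(p\wedge q)$. The proof uses only the values of $\Delta_0$-formulas on standard sets, the rule for quantifiers bounded by standard sets, and the fact that every sequence of projections has the form $\val{\check r_k\in u}$. None of these depends on the choice. In particular, each of the three theories defines the order relations of the other two.

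Our results leave some matters untouched. Theorem \ref{th:basis} concerns the size of a basis and makes no assertion on the decidability of identities. The hardness proof in Theorem \ref{th:pred} uses a unary function symbol, and we have not settled the purely relational case. The Definability Principle is proved for the separable factor of type I$_\infty$, and it would be interesting to characterize the Diophantine relations in factors of types II and III.

For the standard quantum logic, the question of Ref.~\cite{GG71} thus has an answer in two parts. As a language, it defines every effectively analytic relation between observables that respects the symmetries of the theory. As a deductive system, it has no complete effective calculus, either for propositional inference or for predicate validity.

\end{document}
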